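\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\SS}{}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cj}{\overline}
\newcommand{\dt}{\partial_t}

\begin{document}

\title[One normal form reduction for cubic NLS]
{A single normal form reduction for unconditional well-posedness
of the periodic cubic NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Guo, Kwon, and Oh
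that the cubic nonlinear Schr\"odinger equation on the circle has weak
solutions for data in $H^s(\T)$, $s\ge0$, and is unconditionally well-posed
for $s\ge\frac16$. Their infinite iteration of normal form reductions is
replaced by one integration by parts, performed on $\iint|u|^4\,dx\,dt$
instead of on the equation. The argument gives uniqueness in the larger
class $L^\infty_tL^2_x\cap L^3_{x,t}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{SEC:1}

\subsection{Nonlinear Schr\"odinger equation}

This paper concerns the cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
\begin{cases}
iu_t-u_{xx}=\pm\N(u), \qquad \N(u):=|u|^2u,\\
u|_{t=0}=u_0,
\end{cases}
\end{equation}
on the circle $\T=\R/2\pi\Z$, with Lebesgue measure normalized to have mass
one. Other periods follow by scaling, and the sign plays no role. We
abbreviate $C_TH^s=C([0,T];H^s(\T))$, $L^\infty_TL^2=L^\infty(0,T;L^2(\T))$,
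and $L^p_{x,T}=L^p(\T\times[0,T])$.

Bourgain \cite{BO} proved that \eqref{NLS} is globally well-posed in
$L^2(\T)$, with uniqueness in an auxiliary space contained in $L^4_{x,T}$.
Following Kato \cite{K2}, uniqueness is called \emph{unconditional} if it
holds in all of $C_TH^s$. Guo, Kwon, and Oh \cite{GKO} used an infinite
sequence of Poincar\'e--Dulac normal form reductions to obtain two results:
\begin{itemize}
\item[(a)] existence of weak solutions in $C_TH^s$ for $s\ge0$;
\item[(b)] unconditional uniqueness for $s\ge\frac16$, which is the range of
the Sobolev embedding $H^s(\T)\subset L^3(\T)$.
\end{itemize}
Our purpose is to derive both from one elementary inequality. We use the
same notion of solution as \cite{GKO}, which is due to Christ \cite{CH}.

\begin{definition}\label{DEF:1}
A \emph{cutoff sequence} is a sequence of Fourier multipliers $T_N$ on $\T$
whose symbols $m_N$ are finitely supported, are bounded uniformly in $N$,
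and tend to $1$ pointwise. A function $u\in C_TL^2$ with $u(0)=u_0$ is a
\emph{weak solution of \eqref{NLS} in the extended sense} if there is a
distribution $G$ on $\T\times(0,T)$ such that $iu_t-u_{xx}=\pm G$ and
$\N(T_Nu)\to G$ in distributions for every cutoff sequence.
\end{definition}

\begin{theorem}[Existence]\label{THM:1}
Let $s\ge0$ and $u_0\in H^s(\T)$. There is $T>0$, depending only on $s$ and
an upper bound for $\|u_0\|_{L^2}$, such that \eqref{NLS} has a solution
$u\in C_TH^s\cap L^4_{x,T}$, both in the sense of distributions and in the
extended sense. Its $L^2$-norm is conserved. The map $u_0\mapsto u$ is
Lipschitz from bounded subsets of $H^s$ to $C_TH^s$.
\end{theorem}

\begin{theorem}[Unconditional uniqueness]\label{THM:2}
Let $T>0$ and $u_0\in L^2(\T)$. Then \eqref{NLS} has at most one
distributional solution in $L^\infty_TL^2\cap L^3_{x,T}$. In particular, for
$s\ge\frac16$ it has at most one solution in $C_TH^s$, whether in the sense
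of distributions or in the extended sense.
\end{theorem}

The meaning of the initial condition in $L^\infty_TL^2$ is recalled after
\eqref{Duh} below.

\begin{corollary}\label{COR:1}
For every $s\ge\frac16$, the Cauchy problem \eqref{NLS} is globally
well-posed in $H^s(\T)$, with unconditional uniqueness.
\end{corollary}

The method of \cite{GKO} has since been streamlined and extended by Kwon,
Oh, and Yoon \cite{KOY}, Oh and Wang \cite{OW}, and Kishimoto \cite{KI}.
These versions still iterate infinitely often and index the resulting terms
by trees. Herr and Sohinger \cite{HS} found a shorter route, which gives
uniqueness of mass-conserving solutions in $L^\infty_TL^2\cap L^p_{x,T}$ for
$p>3$. It rests on an estimate of Gr\"unrock and Herr \cite{GH} in
restriction spaces of Fourier--Lebesgue type, and it does not reach
$s=\frac16$.

The proof below includes the endpoint. It needs no trees, divisor bound, or
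restriction spaces, and it quotes no Strichartz estimate. Apart from the
inequalities of H\"older, Young, and Sobolev, we use only M.~Riesz's theorem
\cite{KZ}: the projections $P_{\le L}$ onto the frequencies $|n|\le L$ are
bounded on $L^p(\T)$, $1<p<\infty$, uniformly in $L$.

\begin{remark}
(i) We have not found the first assertion of Theorem~\ref{THM:2} in the
literature. For solutions in the extended sense, the exponent $3$ cannot be
lowered: Peng \cite{PE} has constructed a nonzero solution with zero data
that lies in $C_TH^s\cap C_TL^p$ for all $s<\frac16$ and $p<3$.

(ii) A feature of the construction in \cite{GKO} is that no space-time norm
appears in it. Our proof does use $L^4_{x,T}$, but only as a tool. Membership
in this space is proved for every solution in the uniqueness class, and is
never assumed.
\end{remark}

We close this subsection with the interaction representation. Suppose that
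$u\in L^\infty_TL^2$ and $F\in L^1_{x,T}$ satisfy $iu_t-u_{xx}=F$ in
distributions, and set
\[
v_n(t)=e^{-in^2t}\,\ft u(n,t).
\]
Testing against $\phi(t)e^{-inx-in^2t}$ shows that, after a change on a null
set of times, every $v_n$ is absolutely continuous and
\begin{equation}\label{Duh}
v_n(t)=v_n(0)-i\int_0^te^{-in^2t'}\ft F(n,t')\,dt',\qquad n\in\Z.
\end{equation}
We always take this representative. By Fatou's lemma,
$\|u(t)\|_{L^2}\le\|u\|_{L^\infty_TL^2}$ for \emph{every} $t\in[0,T]$, so
$u(0)$ is a well-defined element of $L^2$. Conversely, \eqref{Duh} implies
the equation, as one sees by expanding a test function in a Fourier series
in $x$. Note that
\begin{equation}\label{dtv}
|\dt v_n(t)|\le\|F(t)\|_{L^1}\quad\text{for all $n$ and almost every $t$.}
\end{equation}

\subsection{A single normal form reduction: formal argument}

In \cite{GKO}, the equation for $v$ is integrated by parts in time, and the
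equation is substituted for each factor $\dt v_n$ that appears. This raises
the degree by two and leaves a term that cannot be bounded in $\ell^2$, so
the step has to be repeated.

We integrate by parts in the scalar quantity
\begin{equation}\label{L4}
\int_0^T\!\!\int_\T|u|^4\,dx\,dt
=\sum_{n,j,k\in\Z}\int_0^Te^{2ijkt}\,
v_n\cj{v_{n+j}}\,v_{n+j+k}\cj{v_{n+k}}\,dt,
\end{equation}
and make no substitution. The terms with $jk=0$ are controlled by the mass.
In the others we gain $|jk|^{-1}$, and one factor becomes a time derivative.
By \eqref{dtv}, that factor is bounded uniformly in its frequency. Since the
gain is a \emph{product} of functions of $j$ and of $k$, Young's inequality
sums the other three factors using only their $\ell^2$-norms. The outcome,
for $T\le1$, is
\begin{equation}\label{formal}
\|u\|_{L^4_{x,T}}\lesssim\|u\|_{L^\infty_TL^2}+\|F\|_{L^1_{x,T}}.
\end{equation}
For \eqref{NLS}, the last norm is $\|u\|_{L^3_{x,T}}^3$. Hence every solution
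in $L^\infty_TL^2\cap L^3_{x,T}$ lies in $L^4_{x,T}$, where uniqueness is
easy.

Several ingredients have precedents. For $F=0$, \eqref{formal} is Zygmund's
inequality \cite{ZY}. For free waves, Adekoya and Albert
\cite[Lemma~3.3]{AA} estimate the sum \eqref{L4} by the inequalities of
H\"older and Young. Integration by parts in the interaction representation
is the technique of Babin, Ilyin, and Titi \cite{BIT} and of \cite{GKO}.
Bounding a space-time norm by differentiating a quartic functional is the
mechanism of interaction Morawetz estimates; see \cite{PV}. The strategy of
showing that every solution belongs to a known uniqueness class appears in
Zhou \cite{ZH} and, for cubic NLS on $\T^3$, in Luo and Zheng \cite{LZ}.
Lemma~\ref{LEM:lin} is known from \cite{BO}, and the contraction argument
follows Tsutsumi \cite{TS} and Kato \cite{K1}. The point added here is that
the bound \eqref{formal} tolerates a source that is merely integrable.

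Section~\ref{SEC:2} proves a quantitative form of \eqref{formal}.
Section~\ref{SEC:3} derives the linear and trilinear estimates.
Theorem~\ref{THM:1} is proved in Section~\ref{SEC:4}, and
Theorem~\ref{THM:2} and Corollary~\ref{COR:1} in Section~\ref{SEC:5}. The
proof of uniqueness needs only Proposition~\ref{PROP:key} and
Lemma~\ref{LEM:lin}.

\section{Normal form reduction: the $L^4$ bound}\label{SEC:2}

\begin{proposition}\label{PROP:key}
Let $0<T\le1$, and let $\|u(t)\|_{L^2}\le M$ for all $t\in[0,T]$. Suppose
that every $v_n(t)=e^{-in^2t}\ft u(n,t)$ is absolutely continuous on
$[0,T]$, and that $|\dt v_n|\le g$ almost everywhere, where $g\in L^1(0,T)$
does not depend on $n$. Then
\begin{equation}\label{key}
\|u\|_{L^4_{x,T}}^4\lesssim T^{\frac13}M^3\big(M+\|g\|_{L^1}\big).
\end{equation}
\end{proposition}

\begin{proof}
The functions $P_{\le L}u$ satisfy the same hypotheses, and a subsequence
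converges to $u$ almost everywhere. By Fatou's lemma, we may therefore assume
that only finitely many $v_n$ are nonzero. All sums below are then finite.

The solutions of $n_1-n_2+n_3-n_4=0$ are parametrized by
$(n,\,n+j,\,n+j+k,\,n+k)$, and for these
$n_1^2-n_2^2+n_3^2-n_4^2=2jk$. This proves \eqref{L4}. Write
\[
V=V_{n,j,k}(t)=v_n\cj{v_{n+j}}\,v_{n+j+k}\cj{v_{n+k}},
\qquad a_n=|v_n(t)|,
\]
and fix $K\ge1$.

\smallskip\noindent
\emph{Case 1: $\min(|j|,|k|)\le K$.} For fixed $j$, the Cauchy--Schwarz
inequality gives
\[
\sum_{n,k}|V|=\Big(\sum_na_na_{n+j}\Big)^2\le M^4,
\]
and the same holds for fixed $k$. So these terms contribute at most
$2(2K+1)TM^4$ to \eqref{L4}.

\smallskip\noindent
\emph{Case 2: $|j|,|k|>K$.} Let $h(j)=|j|^{-1}\mathbf 1_{|j|>K}$. Integration
by parts gives
\begin{equation}\label{ibp}
\bigg|\int_0^Te^{2ijkt}V\,dt\bigg|
\le\frac{h(j)h(k)}2\bigg(|V(0)|+|V(T)|+\int_0^T|\dt V|\,dt\bigg).
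\end{equation}
In $V(0)$ and $V(T)$, bound one of the four factors by $M$. In each of the
four terms of $\dt V$, bound the differentiated factor by $g(t)$. Whichever
factor is removed, the remaining three have frequencies $m$, $m\pm j$,
$m\pm k$ for some choice of signs. Here $m$ is the vertex opposite to the
removed one in the parallelogram $n$, $n+j$, $n+j+k$, $n+k$. Since $h$ is
even, in every case it remains to estimate
\begin{align*}
\sum_{m,j,k}h(j)h(k)\,a_ma_{m+j}a_{m+k}
&=\sum_ma_m\,(h*a)_m^2
\le\|a\|_{\ell^2}\|h*a\|_{\ell^4}^2\\
&\le\|h\|_{\ell^{4/3}}^2\|a\|_{\ell^2}^3
\lesssim K^{-\frac12}M^3.
\end{align*}
We used Young's inequality $\ell^{4/3}*\ell^2\subset\ell^4$ and the bound
$\sum_{|j|>K}|j|^{-4/3}\lesssim K^{-1/3}$. Thus the sum of \eqref{ibp} over
$n,j,k$ is $\lesssim K^{-1/2}M^3(M+\|g\|_{L^1})$.

\smallskip
Adding the two cases and taking $K=T^{-2/3}$ yields \eqref{key}.
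\end{proof}

\section{Linear and trilinear estimates}\label{SEC:3}

In this section and the next, $0<T\le1$ and
$\|\cdot\|_p=\|\cdot\|_{L^p_{x,T}}$. Implicit constants may depend on $s$
but not on $T$. We write $\Sol(u_0,F)$ for the solution of $iu_t-u_{xx}=F$,
$u(0)=u_0$, whose Fourier coefficients are given by \eqref{Duh}.

\subsection{Estimates in $L^2$}

\begin{lemma}\label{LEM:lin}
Let $u_0\in L^2(\T)$ and $F\in L^{4/3}_{x,T}$. Then $u=\Sol(u_0,F)$ belongs
to $C_TL^2\cap L^4_{x,T}$, and
\begin{gather}
\|u\|_{C_TL^2}+T^{-\frac1{12}}\|u\|_4\lesssim\|u_0\|_{L^2}+\|F\|_{4/3},
\label{lin}\\
\|u(t)\|_{L^2}^2=\|u_0\|_{L^2}^2
+2\operatorname{Im}\int_0^t\!\!\int_\T F\,\cj u\,dx\,dt'.
\label{mass}
\end{gather}
\end{lemma}

\begin{proof}
Assume first that $u_0$ and $F$ have finitely many Fourier modes in $x$.
Then $M=\|u\|_{C_TL^2}$ is finite, and \eqref{mass} follows by
differentiating $\sum_n|v_n|^2$. Let $A$ be the right-hand side of
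\eqref{lin}. By \eqref{dtv}, Proposition~\ref{PROP:key} applies with
$\|g\|_{L^1}=\|F\|_1\le A$, and it gives
\[
\|u\|_4\lesssim T^{\frac1{12}}(M+A).
\]
By \eqref{mass} and H\"older's inequality,
$M^2\le A^2+2A\|u\|_4\lesssim A^2+AM$. Hence $M\lesssim A$, and \eqref{lin}
follows.

Such pairs $(u_0,F)$ are dense in $L^2\times L^{4/3}_{x,T}$. By \eqref{lin}
and linearity, the solutions for an approximating sequence converge in
$C_TL^2\cap L^4_{x,T}$. Each of \eqref{Duh}, \eqref{lin}, and \eqref{mass}
passes to the limit.
\end{proof}

\subsection{Estimates in $H^s$}

Let $Q_\ell=I-P_{\le3^\ell}$ for $\ell=0,1,2,\dots$. For $s>0$ we have
$1+\sum_{\ell:\,3^\ell<|n|}3^{2\ell s}\sim(1+|n|)^{2s}$, so that
\begin{equation}\label{Hs}
\|f\|_{H^s}^2\sim\|f\|_{L^2}^2+\sum_{\ell\ge0}3^{2\ell s}\|Q_\ell f\|_{L^2}^2.
\end{equation}
Accordingly, we define $\|u\|_{p,0}=\|u\|_p$ and
\[
\|u\|_{p,s}^2=\|u\|_p^2+\sum_{\ell\ge0}3^{2\ell s}\|Q_\ell u\|_p^2,
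\qquad s>0.
\]

\begin{lemma}\label{LEM:Hs}
Let $s\ge0$. If $u_0\in H^s$ and $\|F\|_{4/3,s}<\infty$, then
$u=\Sol(u_0,F)$ belongs to $C_TH^s$ and
\begin{equation}\label{lins}
\|u\|_{C_TH^s}+T^{-\frac1{12}}\|u\|_{4,s}
\lesssim\|u_0\|_{H^s}+\|F\|_{4/3,s}.
\end{equation}
Moreover,
\begin{equation}\label{tri}
\|u_1\cj{u_2}u_3\|_{4/3,s}
\lesssim\sum_{j=1}^3\|u_j\|_{4,s}\prod_{k\ne j}\|u_k\|_4.
\end{equation}
\end{lemma}

\begin{proof}
For $s=0$, these are \eqref{lin} and H\"older's inequality. Let $s>0$. Apply
\eqref{lin} to $u$ and to each $Q_\ell u=\Sol(Q_\ell u_0,Q_\ell F)$, and sum
the squares with the weights in \eqref{Hs}. This gives \eqref{lins}. It also
gives $\sum_\ell3^{2\ell s}\|Q_\ell u\|_{C_TL^2}^2<\infty$, so continuity in
$H^s$ follows from \eqref{Hs} and dominated convergence.

For \eqref{tri}, put $u_j'=P_{\le3^\ell}u_j$. The product
$u_1'\cj{u_2'}u_3'$ has frequencies of size at most $3^{\ell+1}$, so
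\[
Q_{\ell+1}(u_1\cj{u_2}u_3)
=Q_{\ell+1}\big(Q_\ell u_1\cdot\cj{u_2}u_3
+u_1'\,\cj{Q_\ell u_2}\,u_3+u_1'\cj{u_2'}\,Q_\ell u_3\big).
\]
By Riesz's theorem and H\"older's inequality,
\[
\|Q_{\ell+1}(u_1\cj{u_2}u_3)\|_{4/3}
\lesssim\sum_{j=1}^3\|Q_\ell u_j\|_4\prod_{k\ne j}\|u_k\|_4.
\]
Likewise, $u_1\cj{u_2}u_3$ and $Q_0(u_1\cj{u_2}u_3)$ have
$L^{4/3}_{x,T}$-norm $\lesssim\prod_k\|u_k\|_4$. Summing the weighted squares
proves \eqref{tri}.
\end{proof}

\section{Existence of weak solutions}\label{SEC:4}

We now prove Theorem~\ref{THM:1}. Fix $s\ge0$, and consider data with
$\|u_0\|_{L^2}\le R$ and $\|u_0\|_{H^s}\le R_s$. The set
\[
B=\big\{u\in L^4_{x,T}:\ \|u\|_4\le1,\ \|u\|_{4,s}\le R_s\big\}
\]
is closed in $L^4_{x,T}$, by the continuity of each $Q_\ell$ and Fatou's
lemma for series. Let $\theta=T^{1/12}$ and $\Gamma u=\Sol(u_0,\pm\N(u))$.
Let $\wt\Gamma$ be the same map for a second datum $\wt u_0$ with the same
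bounds, and put $w_0=u_0-\wt u_0$. For $u,\wt u\in B$ and $w=u-\wt u$, we have
\begin{equation}\label{diff}
\N(u)-\N(\wt u)=w\,\cj u\,u+\wt u\,\cj w\,u+\wt u\,\cj{\wt u}\,w.
\end{equation}
Hence Lemmas~\ref{LEM:lin} and~\ref{LEM:Hs} provide a constant
$C=C(s)\ge1$ such that
\begin{align}
\|\Gamma u\|_4&\le C\theta(R+1),\label{G1}\\
\theta\|\Gamma u\|_{C_TH^s}+\|\Gamma u\|_{4,s}&\le2C\theta R_s,\label{G2}\\
\|\Gamma u-\wt\Gamma\wt u\|_4
&\le C\theta\big(\|w_0\|_{L^2}+\|w\|_4\big),\label{G3}
\end{align}
and
\begin{equation}\label{G4}
\theta\|\Gamma u-\wt\Gamma\wt u\|_{C_TH^s}+\|\Gamma u-\wt\Gamma\wt u\|_{4,s}
\le C\theta\big(\|w_0\|_{H^s}+\|w\|_{4,s}+R_s\|w\|_4\big).
\end{equation}
Choose $T$ so that $C\theta(R+1)=\frac12$. It depends only on $s$ and $R$.

By \eqref{G1}, \eqref{G2}, and \eqref{G3} with $w_0=0$, the map $\Gamma$ is a
contraction of $B$ for the $L^4_{x,T}$-distance. Its fixed point $u$ is a
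distributional solution of \eqref{NLS}, and it lies in $C_TH^s$ by
Lemma~\ref{LEM:Hs}. Its $L^2$-norm is conserved by \eqref{mass}, because
$F\cj u=\pm|u|^4$ is real.

Next, let $u$ and $\wt u$ be the fixed points of $\Gamma$ and $\wt\Gamma$.
Since $C\theta\le\frac12$, \eqref{G3} gives $\|w\|_4\le\|w_0\|_{L^2}$. Then
\eqref{G4} gives first $\|w\|_{4,s}\le(1+R_s)\|w_0\|_{H^s}$, and then
\begin{equation}\label{Lip}
\|u-\wt u\|_{C_TH^s}\le2C(1+R_s)\|u_0-\wt u_0\|_{H^s}.
\end{equation}
This is the Lipschitz bound.

It remains to check Definition~\ref{DEF:1}. Let $\{T_N\}$ be a cutoff
sequence. The operators $I-T_N$ are uniformly bounded on $L^2$ and tend to
zero strongly, and $u([0,T])$ is compact in $L^2$. Therefore
\[
M_N:=\|(I-T_N)u\|_{C_TL^2}\longrightarrow0.
\]
By \eqref{dtv}, Proposition~\ref{PROP:key} applies to $(I-T_N)u$ with
$M=M_N$ and
\[
g(t)=\Big(1+\sup_{N,n}|m_N(n)|\Big)\|u(t)\|_{L^3}^3.
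\]
This function is integrable and independent of $N$, so \eqref{key} shows
that $T_Nu\to u$ in $L^4_{x,T}$. Consequently $\N(T_Nu)\to|u|^2u$ in
$L^{4/3}_{x,T}$, and $u$ is a weak solution in the extended sense. This
proves Theorem~\ref{THM:1}.

\section{Unconditional uniqueness in $L^\infty_tL^2_x\cap L^3_{x,t}$}
\label{SEC:5}

\begin{proof}[Proof of Theorem~\ref{THM:2}]
Let $u,\wt u\in L^\infty_TL^2\cap L^3_{x,T}$ be distributional solutions with
the same initial datum. By \eqref{dtv}, Proposition~\ref{PROP:key} applies to
$u$, with $g(t)=\|u(t)\|_{L^3}^3$, on every time interval of length at most
one. Hence $u\in L^4_{x,T}$, and likewise $\wt u\in L^4_{x,T}$.

Put $w=u-\wt u$ and $D=\big(\|u\|_{L^4_{x,T}}+\|\wt u\|_{L^4_{x,T}}\big)^2$.
Suppose that $w(t_0)=0$, and let $J=[t_0,t_0+\tau]\cap[0,T]$ with $\tau\le1$.
By \eqref{Duh}, Lemma~\ref{LEM:lin} started at time $t_0$, and \eqref{diff},
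\[
\|w\|_{L^4(\T\times J)}
\le C\tau^{\frac1{12}}\|\N(u)-\N(\wt u)\|_{L^{4/3}(\T\times J)}
\le C\tau^{\frac1{12}}D\,\|w\|_{L^4(\T\times J)},
\]
where $C$ is absolute. Fix $\tau$ with $C\tau^{1/12}D<1$. Then $w=0$ almost
everywhere on $\T\times J$. Since the Fourier coefficients of $w$ are
continuous in time, $w(t)=0$ for every $t\in J$. As $\tau$ does not depend
on $t_0$, finitely many steps give $u=\wt u$ on $[0,T]$.

Now let $s\ge\frac16$. By the Sobolev embedding,
$C_TH^s\subset L^\infty_TL^2\cap L^3_{x,T}$, so distributional solutions in
$C_TH^s$ are unique. If $u\in C_TH^s$ is a solution in the extended sense,
then $P_{\le N}u\to u$ in $C_TH^{1/6}$, hence in $C_TL^3$. Thus $G=|u|^2u$
in Definition~\ref{DEF:1}, and $u$ is a distributional solution.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR:1}]
The time in Theorem~\ref{THM:1} depends only on $s$ and the conserved
$L^2$-norm, so the solution continues to all $t\ge0$. The symmetry
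$u(t)\mapsto\cj{u(-t)}$ covers $t\le0$. Iterating \eqref{G2} and \eqref{Lip}
shows that, on each bounded time interval, the solution map is Lipschitz on
bounded subsets of $H^s$. Uniqueness is Theorem~\ref{THM:2}.
\end{proof}

\begin{remark}
The continuation argument works for all $s\ge0$, and by Theorem~\ref{THM:2}
the solution does not depend on $s$. Smooth data therefore give smooth global
solutions. By \eqref{Lip}, the solution with datum $u_0\in L^2$ is the limit
in $C_TL^2$ of the smooth solutions with data $P_{\le N}u_0$. It is thus the
solution constructed in \cite{BO} and in \cite{GKO}.
\end{remark}

\end{document}
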